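\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\title[A short proof of equivariant property (SI)]{A short proof of equivariant property (SI) for amenable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\tb}{\tilde{\beta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{e\thesection.\arabic{equation}}

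\begin{document}

\begin{abstract}
We give a short proof of Szab\'o's theorem that amenable actions of countable groups on non-elementary separable simple nuclear \cstar-algebras with strict comparison have equivariant property (SI).
We treat its general form for inclusions into ultraproducts.
The proof assumes no earlier result on property (SI) and uses no version of the quasicentral approximation property.
It yields infinitely many invariant small isometries with orthogonal ranges, so that equivariant $\CO_\infty$-stability for Kirchberg algebras becomes a special case.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to reach equivariant property (SI) quickly from classical facts about \cstar-algebras.
This property goes back to Sato and Matui--Sato \cite{Sato10, MS12, MS14}.
It is a comparison principle for invariant central sequences: if $e$ is tracially negligible and $f$ is tracially large, then there is a ``small isometry'' $s$ with $s^*s=e$ and $fs=s$.
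For actions of amenable groups on simple nuclear \cstar-algebras with strict comparison, it was established by Sato \cite{Sato19} in the unital case under assumptions on the traces, and by Szab\'o \cite{Sz21} in general.
Szab\'o \cite{Sz23} then extended it to amenable actions of arbitrary countable groups.
That theorem is an input for Gardella's recent absorption and classification results \cite{Ga26a, Ga26b}, and its conclusion can fail for non-amenable actions \cite{GKV}.

The proof in \cite{Sz23} has three parts.
Let $N\subseteq\Gamma$ be the subgroup of elements acting by inner automorphisms.
First, a small isometry that is orthogonal to its translates by $\Gamma\setminus N$ is imported from within the proof of \cite[Theorem 4.2]{Sz21}; this rests on the non-unital theory of excision in small central sequences developed in that article.
Second, a quasicentral approximation property relative to $N$ is proved, which provides almost central and almost invariant contractions in the Hilbert module $\ell^2(\Gamma/N,A)$.
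Third, the small isometry is averaged against these contractions and the errors are estimated.

We prove the same theorem in full generality; see Theorem \ref{thm:main} and Corollary \ref{cor:absolute}.
The simplification comes from two changes.
We construct infinitely many orthogonal small isometries at once, which only requires repeating a completely positive map along the diagonal.
We also keep track of an element $x$ solely through its coefficients $x^*a\beta_g(x)$, which already detect its norm, its centrality and its invariance.
The coefficients of orthogonal summands add up, so the coefficient functions that we construct form a convex set.
Hence weak approximation is enough, and this is what amenability supplies directly.
The relative quasicentral approximation property is then not needed.
With it go the Kaplansky theorem for Hilbert modules, the separation of supports by translations, the distinction between finite and infinite index, and the error estimates in the averaging step.
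We prove the first part from scratch as well.
Here traces enter through a single argument by contradiction (Lemma \ref{lem:comparison}), which needs neither compact sets of traces nor uniform estimates over them.

Several ideas are inherited.
The plan of making translates orthogonal and then averaging is that of \cite{Sato19, Sz21, Sz23}.
The passage to $\Gamma/N$ and the averaging formula, with a single small isometry, are from \cite{Sz23}, which adapts an argument from \cite{GS}.
Building small isometries from a pure state by excision and comparison is the method of \cite{MS12}; see also \cite{KR14}.
The coefficient functions in the last section are modeled on Exel's approximation property \cite{Exel}.
Convexity was used to pass from weak to norm approximations for amenable actions in \cite{BEW, OS, ABF}, and in \cite{Sz23} itself.

\section{Preliminaries}

We use the framework of \cite{Sz21, Sz23}.
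Throughout, $\omega$ is a free ultrafilter on $\IN$ and $\Gamma$ is a countable discrete group.
The phrase ``for $\omega$-all $n$'' means for all $n$ in some member of $\omega$.
We write $\CP(A)$ for the Pedersen ideal of $A$ and $\eins$ for an adjoined unit.
An automorphism is inner if a unitary multiplier implements it, and outer otherwise.
A \cstar-algebra is elementary if it is isomorphic to the algebra of all compact operators on a Hilbert space.

\begin{definition}
Let $A$ be a simple \cstar-algebra.
By a trace we mean a lower semi-continuous tracial weight.
The trivial traces are the zero trace and the trace that is infinite on $A_+\setminus\{0\}$.
Every other trace is faithful and finite on $\CP(A)_+$; if there is no other trace, then $A$ is called traceless.
Put $d_\tau(a)=\lim_{k}\tau(a^{1/k})$ for $a\in A_+$.
Then $A$ has \emph{local strict comparison} if, for non-zero $a,b\in\CP(A)_+$, the condition that $d_\tau(a)<d_\tau(b)$ for all non-trivial traces $\tau$ implies $a\precsim b$.
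The latter means that $a$ is a limit of elements $w^*bw$ with $w\in A$.
\end{definition}

\begin{notation} \label{not:ultra}
Given actions $\beta_n:\Gamma\curvearrowright B_n$ on simple \cstar-algebras, we write $B=\prod_\omega B_n$ for the norm ultraproduct and $\beta$ for the ultraproduct action.
Let $A\subset B$ be a non-zero separable simple $\beta$-invariant \cstar-subalgebra, and let $\alpha$ be the restriction of $\beta$ to $A$.
With $A^\perp$ denoting the two-sided annihilator, put
\[
F=F(A,B)=(B\cap A')/(B\cap A^\perp),
\]
and let $\tb$ be the induced action on $F$.
For $s\in F$ and $a\in A$, the product $sa=as$ is a well-defined element of $B$, and $\beta_g(sa)=\tb_g(s)\alpha_g(a)$.
These products determine $s$.
For the inclusion of $A$ into its own ultrapower $A_\omega$, one writes $F=F_\omega(A)$; this algebra is unital \cite{Ki06}.
\end{notation}

\begin{definition}
Traces $\tau_n$ on $B_n$ give rise to a trace $\tau$ on $B$, called a \emph{generalized limit trace}, via
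$\tau(x)=\sup_{\delta>0}\lim_{n\to\omega}\tau_n((x_n-\delta)_+)$.
Here $(x_n)_n$ is any bounded positive sequence representing $x\in B_+$.
In particular,
\begin{equation} \label{eq:limit-trace}
\lim_{n\to\omega}\tau_n\big((x_n-\delta)_+\big)\leq\tau(x)\leq\lim_{n\to\omega}\tau_n(x_n),\qquad\delta>0.
\end{equation}
Let $e,f$ be positive contractions in $F$ or in $B\cap A'$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The element $e$ is \emph{tracially null} if $\tau(ea)=0$ whenever $a\in\CP(A)_+$ and $\tau$ is a generalized limit trace with $\tau(a)<\infty$.
\item If $B_n$ is traceless for $\omega$-all $n$, then $f$ is \emph{tracially supported at $1$} if $\|fa\|=\|a\|$ for all $a\in A_+$.
Otherwise the term means that each non-zero $a\in\CP(A)_+$ admits some $\kappa>0$ such that $\inf_k\tau(f^ka)\geq\kappa\tau(a)$ for all generalized limit traces $\tau$ with $0<\tau(a)<\infty$.
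\end{enumerate}
\end{definition}

\begin{definition} \label{def:SI}
The inclusion $A\subset B$ has \emph{equivariant property (SI)} relative to $\beta$ if, for all positive contractions $e,f\in F^{\tb}$ with $e$ tracially null and $f$ tracially supported at $1$, some $s\in F^{\tb}$ satisfies $s^*s=e$ and $fs=s$.
(Such an $s$ is necessarily a contraction.)
An action on $A$ has equivariant property (SI) if $A\subset A_\omega$ has it relative to the ultrapower action.
\end{definition}

\begin{definition}[see \cite{AD}]
An action of a discrete group $G$ on an abelian von Neumann algebra $Z$ is \emph{amenable} if there is an equivariant conditional expectation $\ell^\infty(G,Z)\to Z$ onto the constant functions.
Here $G$ acts diagonally, by left translation on the variable and by the given action on the values.
An action $\alpha$ on a \cstar-algebra $A$ is \emph{amenable} if its normal extension to $A^{**}$, which we also denote by $\alpha$, is amenable on the center of $A^{**}$.
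\end{definition}

\begin{remark}
Consider a system of equations in countably many unknowns $x_k\in B$, each given by a $*$-polynomial in the elements $\beta_g(x_k)$ with coefficients in $B$.
We call it \emph{approximately solvable} if any finitely many of the equations can be satisfied up to an arbitrarily small error in norm.
Kirchberg's $\eps$-test \cite[Lemma 3.1]{KR14} shows that a countable system that is approximately solvable within a fixed closed ball of $B$ has an exact solution in that ball.
Since $A$ is separable, the equations may also depend linearly on a parameter $a\in A$.
\end{remark}

Besides the $\eps$-test and textbook material, we use the following four results.

\begin{theorem} \label{thm:classical}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \label{it:excision}
\textup{(Excision, \cite[Proposition 2.2]{AAP})}
If $\lambda$ is a pure state on a \cstar-algebra $A$, then there is a net of norm-one elements $a_i\in A_+$ such that $\|a_i(c-\lambda(c)\eins)a_i\|\to0$ for all $c\in A$.
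\item \label{it:Kishimoto}
\textup{(Kishimoto's lemma, \cite[Lemma 1.1]{Kish})}
Let $\gamma$ be an outer automorphism of a simple \cstar-algebra $A$, let $D\subseteq A$ be a non-zero hereditary subalgebra, and let $c\in A$.
Then $\inf\{\|yc\gamma(y)\| : y\in D_+,\ \|y\|=1\}=0$.
\item \label{it:Glimm}
\textup{(Glimm's lemma for matrices, \cite[Lemma II.5.2]{Dav})}
Let $C\subseteq\mathcal{B}(H)$ be a separable unital \cstar-subalgebra containing no non-zero compact operator.
Then every unital completely positive map $C\to M_\nu$ is a pointwise limit of maps $c\mapsto V^*cV$ with isometries $V:\IC^\nu\to H$.
\item \label{it:AD}
\textup{(\cite[Th\'eor\`eme 3.3]{AD})}
If $\gamma:G\curvearrowright Z$ is an amenable action of a discrete group on an abelian von Neumann algebra, then there is a net of finitely supported maps $z_i:G\to Z$ such that $\sum_{h\in G}z_i(h)^*\gamma_g(z_i(g^{-1}h))\to1$ ultraweakly for all $g\in G$.
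\end{enumerate}
\end{theorem}

\section{Small isometries with orthogonal translates}

In this section we keep Notation \ref{not:ultra}, and we assume that every $B_n$ has local strict comparison.
Let $N$ be the normal subgroup of all $g\in\Gamma$ such that $\alpha_g$ is inner.
We fix positive contractions $e,f\in F$ with $e$ tracially null and $f$ tracially supported at $1$.
We lift them to positive contractions in $B\cap A'$, denoted by the same letters.
Amenability plays no role until the next section.

\begin{lemma} \label{lem:comparison}
Let $a\in A$ and $b\in\CP(A)$ be positive contractions with $\|a\|=1$.
Then there is a contraction $r\in B$ with $r^*r=eb$ and $ar=fr=r$.
\end{lemma}
\begin{proof}
Represent $eb$, $fa$ and $a$ by sequences of positive contractions $x_n$, $y_n$ and $a_n$, respectively.
Let $0<\eps<1$ and put
\[
t=(1-\eps)^{1/2},\qquad u_n=(x_n-\eps)_+,\qquad v_n=(y_n-t^2)_+ .
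\]
Then $u_n,v_n\in\CP(B_n)$, and we claim that $u_n\precsim v_n$ for $\omega$-all $n$.
If $B_n$ is traceless for $\omega$-all $n$, then $\|fa\|=1$.
Thus $v_n\neq0$ for $\omega$-all $n$, and local strict comparison gives the claim.

In the remaining case, suppose that the claim fails.
For $\omega$-all $n$, local strict comparison yields a non-trivial trace $\tau_n$ on $B_n$ with $d_{\tau_n}(v_n)\leq d_{\tau_n}(u_n)$.
(If $v_n=0$, take any non-trivial trace.)
Since $\|a\|>t$, we can rescale so that $\tau_n((a_n-t)_+)=1$ for $\omega$-all $n$.
Let $\tau$ be the resulting generalized limit trace, and put $c=(a-t)_+\in\CP(A)\setminus\{0\}$.
By \eqref{eq:limit-trace} we have $\tau(c)\leq1\leq\tau(a)$, so $\tau$ is non-trivial on $A$.
Hence $\tau(c)>0$ and $\tau(b)<\infty$.
Using \eqref{eq:limit-trace} again and the fact that $e$ is tracially null, we get
\begin{align*}
\tau\big((fa-t^2)_+\big)
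&\leq\lim_{n\to\omega}d_{\tau_n}(v_n)
\leq\lim_{n\to\omega}d_{\tau_n}(u_n)\\
&\leq\frac2\eps\lim_{n\to\omega}\tau_n\big((x_n-\eps/2)_+\big)
\leq\frac2\eps\,\tau(eb)=0.
\end{align*}
Viewing the commuting elements $f$ and $a$ as functions, we have
\[
f^kc\leq t^kc+(fa-t^2)_+,\qquad k\geq1.
\]
Indeed, this is clear where $f\leq t$ or $a\leq t$, and elsewhere $f^kc\leq f(a-t)\leq fa-t^2$.
So $\tau(f^kc)\leq t^k\to0$, although $f$ is tracially supported at $1$.
This contradiction proves the claim.

For $\omega$-all $n$, choose $w_n\in B_n$ with $\|w_n^*v_nw_n-u_n\|\leq\eps$.
As $\|u_n\|\leq1-\eps$, the elements $v_n^{1/2}w_n$ define a contraction $r\in B$, and $\|r^*r-eb\|\leq2\eps$.
From $(\eins-y_n)v_n\leq\eps v_n$ we obtain $\|r^*(\eins-fa)r\|\leq\eps$.
Both $(\eins-a)^2$ and $(\eins-f)^2$ are dominated by $\eins-fa$, so $\|r-ar\|^2\leq\eps$ and $\|r-fr\|^2\leq\eps$.
The $\eps$-test completes the proof.
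\end{proof}

\begin{lemma} \label{lem:pure}
For every pure state $\lambda$ on $A$, there is $r\in B$ with $fr=r$ and
\begin{equation} \label{eq:r}
r^*rc=ec,\qquad r^*cr=\lambda(c)r^*r,\qquad r^*c\beta_g(r)=0
\end{equation}
for all $c\in A$ and $g\in\Gamma\setminus N$.
\end{lemma}
\begin{proof}
Fix $\eps>0$ and finite sets $C\subset A$ and $K\subseteq\Gamma\setminus N$.
We first find a norm-one element $a\in A_+$ with
\[
\|a(c-\lambda(c)\eins)a\|<\eps\quad\text{and}\quad\|ac\alpha_g(a)\|<\eps,\qquad c\in C,\ g\in K.
\]
Excision provides the inequalities of the first kind, and we add the others one at a time.
Given $a$ and $0<\delta<1$, every positive contraction $y$ in the non-zero hereditary subalgebra generated by $(a-1+\delta)_+$ satisfies $\|ay-y\|\leq\delta$.
For small $\delta$, all such $y$ therefore inherit the strict inequalities already arranged for $a$.
By Kishimoto's lemma, some such $y$ of norm one satisfies the next inequality too, and we replace $a$ by it.

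Now pick a positive contraction $b\in\CP(A)$ with $\|bc-c\|<\eps$ for $c\in C$, and take $r$ from Lemma \ref{lem:comparison}.
Then $fr=r$.
Since $r^*r=eb$ and $r=ar$, the equations \eqref{eq:r} hold up to $\eps$ for $c\in C$ and $g\in K$.
The $\eps$-test gives an exact solution.
\end{proof}

The next lemma recognizes elements of $F$ from their coefficients, and will be used twice.
The computation in its proof is standard; compare the end of the proof of \cite[Theorem 3.2]{Sz23}.

\begin{lemma} \label{lem:coefficients}
Let $S\subseteq\Gamma$ be a subset containing $1_\Gamma$, and let $\chi:S\to\{0,1\}$ be a map with $\chi(1_\Gamma)=1$.
Suppose that for every positive contraction $b\in A$, the system
\begin{equation} \label{eq:system}
fx_k=x_k,\qquad x_k^*a\beta_g(x_l)=\delta_{kl}\,\chi(g)\,e\,ba\alpha_g(b),
\end{equation}
indexed by $k,l\in\IN$, $g\in S$ and $a\in A\cup\{\eins\}$, is approximately solvable in $B$.
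Then there are $s_k\in F$ such that
\[
fs_k=s_k,\qquad s_k^*\tb_g(s_l)=\delta_{kl}\,\chi(g)\,e,\qquad k,l\in\IN,\ g\in S.
\]
\end{lemma}
\begin{proof}
The system includes the equations $x_k^*x_k=eb^2$, so its approximate solutions can be taken of norm at most $2$.
Letting $b$ run through an approximate unit, we obtain from the $\eps$-test elements $x_k\in B$ with
\[
fx_k=x_k,\qquad x_k^*x_ka=ea,\qquad x_k^*a\beta_g(x_l)=\delta_{kl}\,\chi(g)\,ea
\]
for all $k,l\in\IN$, $a\in A$ and $g\in S$.
For $x=x_k$ and $a\in A$, each of the four products on the right side of
\[
(ax-xa)^*(ax-xa)=x^*a^*ax-(x^*a^*x)a-a^*(x^*ax)+a^*(x^*xa)
\]
equals $ea^*a$.
Hence $x_k\in B\cap A'$, and the classes $s_k\in F$ of these elements are as required.
\end{proof}

\begin{lemma} \label{lem:orthogonal}
Suppose that $A$ is nuclear and non-elementary.
Then there are $s_k\in F$ such that
\[
fs_k=s_k,\qquad s_k^*s_l=\delta_{kl}\,e,\qquad s_k^*\tb_g(s_l)=0
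\]
for all $k,l\in\IN$ and $g\in\Gamma\setminus N$.
\end{lemma}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:coefficients} for $S=\{1_\Gamma\}\cup(\Gamma\setminus N)$, with $\chi=0$ on $\Gamma\setminus N$.
Fix a positive contraction $b\in A$, a finite set $C\subset A\cup\{\eins\}$, $m\in\IN$ and $\eps>0$.

Choose a pure state $\lambda$ on $A$ and take $r$ from Lemma \ref{lem:pure}.
Regard $A$ as acting on the GNS space $H$ of $\lambda$, with cyclic vector $\Omega$, and let $\eins$ act as the identity.
The nuclear \cstar-algebra $\tilde A=A+\IC1_H$ contains no compact operator $T\neq0$.
Otherwise $TA$ would be a non-zero set of compact operators in $A$, and $A$, being simple and irreducible, would be elementary.

By nuclearity there are unital completely positive maps $\phi:\tilde A\to M_\nu$ and $\psi:M_\nu\to\tilde A$ with $\|\psi(\phi(a))-a\|<\eps$ for $a\in C$.
Let $E_{ij}$ be the matrix units of $M_\nu$, and let $[c_{ij}]\in M_\nu(A)$ be the square root of the positive matrix $[b\psi(E_{ij})b]$.
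Then
\begin{equation} \label{eq:nuclear}
\Big\|\sum_{p,i,j=1}^\nu\phi(a)_{ij}\,c_{pi}^*c_{pj}-bab\Big\|<\eps,\qquad a\in C.
\end{equation}
Apply Theorem \ref{thm:classical}\ref{it:Glimm} to the direct sum of $m\nu$ copies of $\phi$, and approximate the columns of the isometry $V$ by vectors in $A\Omega$.
For any $\eta>0$, this gives elements $d_{kpi}\in A$, for $k\leq m$ and $p,i\leq\nu$, such that
\begin{equation} \label{eq:Glimm}
\big|\lambda(d_{kpi}^*\,a\,d_{lp'j})-\delta_{kl}\,\delta_{pp'}\,\phi(a)_{ij}\big|<\eta,\qquad a\in C.
\end{equation}
Put $x_k=\sum_{p,i}d_{kpi}\,r\,c_{pi}$.
As $f$ commutes with $A$, we have $fx_k=x_k$.
For $a\in C$, the relations \eqref{eq:r} give $x_k^*a\beta_g(x_l)=0$ for all $g\notin N$, as well as
\[
x_k^*ax_l=e\sum_{p,p',i,j}\lambda(d_{kpi}^*\,a\,d_{lp'j})\,c_{pi}^*c_{p'j}.
\]
The elements $c_{pi}$ do not depend on $\eta$.
So for small $\eta$, \eqref{eq:nuclear} and \eqref{eq:Glimm} show that $\|x_k^*ax_l-\delta_{kl}\,e\,bab\|<\eps$ for all $a\in C$ and $k,l\leq m$.
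\end{proof}

\section{Equivariant property (SI)}

The following is \cite[Theorem 3.2]{Sz23},\footnote{In the version of \cite{Sz23} that we refer to, the statement calls the group amenable. This is evidently a misprint, since the theorem is proved and applied there for all countable groups.} with an additional assertion that comes out of the proof.

\begin{theorem} \label{thm:main}
Let a countable group $\Gamma$ act on simple \cstar-algebras $B_n$ with local strict comparison, and let $\beta$ be the induced action on their ultraproduct $B$.
Let $A\subset B$ be a $\beta$-invariant, non-elementary, separable, simple and nuclear \cstar-subalgebra on which the restricted action $\alpha$ is amenable.
Assume that $\tb_g$ is the identity on $F=F(A,B)$ whenever $\alpha_g$ is inner.
Then $A\subset B$ has equivariant property (SI) relative to $\beta$.

In fact, for $e,f$ as in Definition \ref{def:SI}, there are $t_k\in F^{\tb}$ such that $ft_k=t_k$ and $t_k^*t_l=\delta_{kl}\,e$ for all $k,l\in\IN$.
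\end{theorem}
\begin{proof}
It suffices to verify the hypothesis of Lemma \ref{lem:coefficients} for $S=\Gamma$ and $\chi=1$.
Indeed, we then get $t_k\in F$ with $ft_k=t_k$ and $t_k^*\tb_g(t_l)=\delta_{kl}\,e$ for all $g\in\Gamma$.
These elements are invariant because
\[
(t_k-\tb_g(t_k))^*(t_k-\tb_g(t_k))=e-e-e+\tb_g(e)=0.
\]
So fix a positive contraction $b\in A$, a finite set $J\subset\Gamma\times(A\cup\{\eins\})$ and $\eps>0$.
Let $N$ be as in the previous section and put $Q=\Gamma/N$.
For a finitely supported map $\xi:Q\to A^{**}$, define $\Phi_\xi\in(A^{**})^J$ by
\[
\Phi_\xi(g,a)=\sum_{q\in Q}\xi(q)^*\,a\,\alpha_g\big(\xi(g^{-1}q)\big).
\]
Define also $\Phi\in A^J$ by $\Phi(g,a)=ba\alpha_g(b)$.

Inner automorphisms fix the center $Z$ of $A^{**}$ pointwise, so $Q$ acts on $Z$.
This action is amenable, as one sees by restricting an equivariant conditional expectation from $\ell^\infty(\Gamma,Z)$ to $\ell^\infty(Q,Z)$.
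Take maps $z_i:Q\to Z$ as in Theorem \ref{thm:classical}\ref{it:AD}.
Since their values are central, we have
\[
\Phi_{z_ib}(g,a)=ba\alpha_g(b)\sum_{q\in Q}z_i(q)^*\alpha_g\big(z_i(g^{-1}q)\big)\longrightarrow\Phi(g,a)
\]
ultraweakly.
For fixed $i$, each of the finitely many non-zero values of $z_ib$ is a $\sigma$-strong limit of a bounded net in $A$.
Thus $\Phi_{z_ib}$ is an ultraweak limit of functions $\Phi_\xi$ with $\xi$ taking values in $A$.
It follows that $\Phi$ lies in the weak closure of the set of these functions in the Banach space $A^J$.
By the Hahn--Banach theorem it lies in their norm-closed convex hull.
As $\mu\Phi_\xi=\Phi_{\sqrt\mu\,\xi}$ for $\mu\geq0$, we obtain finitely supported maps $\xi_1,\dots,\xi_m:Q\to A$ with
\begin{equation} \label{eq:convex}
\Big\|\sum_{j=1}^m\Phi_{\xi_j}(g,a)-ba\alpha_g(b)\Big\|<\eps,\qquad(g,a)\in J.
\end{equation}

Relabel the sequence from Lemma \ref{lem:orthogonal} as $s_{k,j}$, where $k\in\IN$ and $1\leq j\leq m$.
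By assumption, $\tb$ descends to an action of $Q$ on $F$ that fixes $e$ and $f$.
Therefore
\[
f\tb_q(s_{k,j})=\tb_q(s_{k,j}),\qquad
\tb_p(s_{k,i})^*\tb_q(s_{l,j})=\delta_{pq}\,\delta_{kl}\,\delta_{ij}\,e,\qquad p,q\in Q.
\]
Put
\[
x_k=\sum_{j=1}^m\sum_{q\in Q}\tb_q(s_{k,j})\,\xi_j(q)\ \in B .
\]
Then $fx_k=x_k$ and $\beta_g(x_l)=\sum_{j,q}\tb_q(s_{l,j})\,\alpha_g(\xi_j(g^{-1}q))$, whence
\[
x_k^*a\beta_g(x_l)=\delta_{kl}\,e\sum_{j=1}^m\Phi_{\xi_j}(g,a),\qquad(g,a)\in J.
\]
By \eqref{eq:convex}, the equations \eqref{eq:system} with $(g,a)\in J$ hold up to $\eps$, as required.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.3]{Sz23}}] \label{cor:absolute}
Every amenable action of a countable group on a non-elementary separable simple nuclear \cstar-algebra with local strict comparison has equivariant property (SI).
\end{corollary}
\begin{proof}
Let $\alpha:\Gamma\curvearrowright A$ be such an action, and suppose that $\alpha_g$ is implemented by a unitary multiplier $u$.
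For $x\in A_\omega\cap A'$ and $a\in A$ we have $ux(u^*a)=u(u^*a)x=xa$.
Thus $g$ acts trivially on $F_\omega(A)$, and Theorem \ref{thm:main} applies to $A\subset A_\omega$.
\end{proof}

The conclusion of our last corollary is the central sequence criterion for equivariant $\CO_\infty$-stability from \cite{Sz18}.
We thus recover \cite[Corollary 3.4]{Sz23} without passing to a matrix amplification.

\begin{corollary}
For every amenable action of a countable group $\Gamma$ on a Kirchberg algebra $A$, the fixed point algebra $F_\omega(A)^\Gamma$ contains a unital copy of $\CO_\infty$.
\end{corollary}
\begin{proof}
The algebra $A$ is traceless and has local strict comparison.
Generalized limit traces on $A_\omega$ take only the values $0$ and $\infty$, so the unit of $F_\omega(A)$ is tracially null.
It is also tracially supported at $1$.
Theorem \ref{thm:main} applies to $A\subset A_\omega$ as above, and for $e=f=1$ it gives a sequence of invariant isometries with orthogonal ranges.
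\end{proof}

\end{document}
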